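\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\title[Odd $\alpha$-continued fractions for all $\alpha$]{Odd $\alpha$-continued fractions on the whole parameter range: natural extensions, entropy and matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 28D05, 11K50}
\keywords{odd continued fractions, natural extensions, entropy, matching}

\begin{document}

\begin{abstract}
Let $g=\frac12(\sqrt5-1)$ and $G=1/g$. Hartono, Kraaikamp, Langeveld and Merriman showed that the $\alpha$-continued fraction maps with odd partial quotients have isomorphic natural extensions for $\alpha\in[\frac16(\sqrt{13}-1),G]$. We construct an explicit planar natural extension for every smaller $\alpha>0$, and prove that it is a Bernoulli system. It is isomorphic to the earlier ones if and only if $\alpha\ge g^2$; below $g^2$ the entropy is strictly smaller. We also prove the conjecture of these authors that matching holds for almost every $\alpha$, and determine the exceptional set. Finally, we show that the entropy is locally absolutely continuous in $\alpha$, and find its optimal modulus of continuity and its asymptotics at $0$.
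\end{abstract}

\maketitle

\section{Introduction}

An irrational number $t\in(0,1)$ has exactly one \emph{regular continued fraction} (RCF) expansion
\[
t=\cfrac{1}{a_1+\cfrac{1}{a_2+\ddots}}=[0;a_1,a_2,\dots]
\]
with positive integers $a_n=a_n(t)$. These are generated by the Gauss map $\tau(t)=1/t-\lfloor 1/t\rfloor$, whose metric theory is most easily read off from its planar natural extension; see \cite{IK,N1}.

Among the variants of the RCF are Nakada's $\alpha$-expansions \cite{N1} and the expansions with odd partial quotients of Schweiger \cite{S} and Rieger \cite{Rie}. Write $g=\frac12(\sqrt5-1)$ and $G=g+1=1/g$. For Nakada's family, Kraaikamp, Schmidt and Steiner \cite{KSS} found the natural extension for all parameters and showed that the entropy is constant on $[g^2,g]$. Nakada \cite{N2} proved that it is strictly smaller below $g^2$.

Boca and Merriman \cite{BM} combined the two variants into a family $T_\alpha$ of \emph{odd $\alpha$-continued fraction} maps, and obtained the natural extension and the entropy $\pi^2/(9\log G)$ for $\alpha\in[g,G]$. Hartono, Kraaikamp, Langeveld and Merriman \cite{HKLM} extended this to $\alpha\ge\frac16(\sqrt{13}-1)=0.434\ldots$ and proved that all these natural extensions are isomorphic. They also exhibited intervals near $0$ on which the entropy increases, decreases or is constant, and conjectured that almost every $\alpha\in[0,g]$ has the matching property. Their entropy results near $0$ presuppose an ergodic absolutely continuous invariant measure. We have worked from the first version of \cite{HKLM}. As we recall it, the abstract of the later journal version makes this assumption explicit and also announces the largest interval on which the entropy is constant. We could not consult that version, and claim no priority for the location of that interval.

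Here we treat all $\alpha\in(0,G]$. In Section~\ref{sec:natext} we show that $T_\alpha$ always has a unique absolutely continuous invariant probability measure. We give the domain of its natural extension, prove the Bernoulli property, and obtain the entropy in the form
\[
h(\alpha)=\frac{\pi^2}{9\,(\log G+W(\alpha))},
\]
where $W(\alpha)\ge0$ is an explicit integral which vanishes exactly when $\alpha\ge g^2=0.381\ldots$ (Theorem~\ref{thm:main}). Thus the isomorphism theorem of \cite{HKLM} holds on $[g^2,G]$ and for no smaller parameter (Theorem~\ref{thm:iso}).

Section~\ref{sec:ent} is about the dependence on $\alpha$. We prove the matching conjecture and identify the non-matching parameters up to a countable set (Theorem~\ref{thm:match}). We then show that $h$ is locally absolutely continuous, with optimal modulus of continuity $\delta\log(1/\delta)$. We decide its monotonicity on every matching interval, and find that $h(\alpha)\sim 2\pi^2/(9\log(1/\alpha))$ as $\alpha\to0$ (Theorem~\ref{thm:ent}).

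Instead of deforming the domain step by step, we compare $T_\alpha$ directly with the Gauss map, extended by one parity bit. Extensions of this kind were studied by Jager and Liardet \cite{JL}. Obtaining continued fraction algorithms by inducing goes back to Kraaikamp's $S$-expansions \cite{K}. For Nakada's family, comparisons with the RCF and with the Farey map are used in \cite{KSS,DKS}. Our Lemma~\ref{lem:cost} plays the part that the minimality of geodesic continued fractions plays in \cite{N2}.

\section{Odd continued fraction expansions}\label{sec:odd}

Let $0<\alpha\le G$ and $I_\alpha=[\alpha-2,\alpha)$. For $x\neq0$, let $\varepsilon(x)$ be the sign of $x$, and let $d_\alpha(x)$ be the odd integer for which
\[
T_\alpha(x)=\frac1{|x|}-d_\alpha(x)\in I_\alpha .
\]
Put $T_\alpha(0)=0$. We regard $T_\alpha$ as a map of $I_\alpha$, but also apply the formula to $x=\alpha$. (For $G<\alpha<2$ the point $G$ would be an attracting fixed point, with digit $-1$.) The associated planar map and measure are
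\[
\cT_\alpha(x,y)=\Big(T_\alpha(x),\frac1{d_\alpha(x)+\varepsilon(x)y}\Big),\qquad d\mu=\frac{dx\,dy}{(1+xy)^2}.
\]
The following result is needed only to cover $\alpha>1$.

\begin{theorem}[\cite{BM,HKLM}]\label{thm:known}
For $\alpha\in[g,G]$ the map $T_\alpha$ has an ergodic invariant probability measure equivalent to Lebesgue measure. Its natural extension is $\cT_\alpha$ on a domain $\Omega_\alpha$ with $\mu(\Omega_\alpha)=3\log G$. These natural extensions are all isomorphic and have entropy $\pi^2/(9\log G)$.
\end{theorem}

From now on $0<\alpha\le1$ unless stated otherwise, and the index $\alpha$ is often dropped. Although $T$ need not be expanding, one of its iterates is.

\begin{lemma}\label{lem:exp}
Let $\theta=1/(1+\alpha)$. Then $\prod_{i<n}|T^ix|\le2\theta^{(n-1)/2}$ for all $x\in I_\alpha$ and $n\ge1$. Every rational orbit reaches $0$.
\end{lemma}

\begin{proof}
If $|x|>\theta$, then $d_\alpha(x)=1$, so that
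\[
|x|\,|Tx|=\big|1-|x|\big|\le\max(1-\theta,1-\alpha)\le\theta .
\]
Hence the product splits into groups of one or two factors, each group being at most $\theta$, and at most one further factor, which is less than $2$. For $x=p/q$ the product is an integer multiple of $1/q$, so it eventually vanishes.
\end{proof}

\subsection{The regular continued fraction with a parity}

Let $\I$ be the set of irrationals in $(0,1)$, and write $a=a_1(t)$. The natural extension of $\tau$ is the bijection $\cG(t,y)=(\tau t,1/(a+y))$ of $\I^2$. It preserves $\mu$, we have $\mu(\I^2)=\log2$, and the entropy is $\pi^2/(6\log2)$. We will also use the following standard fact; see \cite[Chapter~1]{IK}.
\begin{itemize}
\item[(D)] If $t$ is uniformly distributed, then given $a_1(t),\dots,a_n(t)$, the law of $\tau^nt$ has a density between $\frac12$ and $2$.
\end{itemize}
In particular, almost every $t$ has unbounded partial quotients.

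Let $X=\I^2\times\{0,1\}$, with the measure $\mu$ on each of the two sheets. For $\xi=(t,y,s)\in X$ put
\[
\cF(\xi)=\big(\cG(t,y),\ s+a+1\bmod 2\big),\qquad u(\xi)=\frac1t-s .
\]
Then $\cF$ is a measure preserving bijection of $X$. Being a two-point extension of $\cG$, it has the same entropy. Since $\lfloor u\rfloor=a-s$, we have $u\circ\cF=H\circ u$, where
\begin{equation}\label{eq:H}
H(u)=\begin{cases}1/\{u\}&\text{if $\lfloor u\rfloor$ is odd},\\ 1/\{u\}-1&\text{if $\lfloor u\rfloor$ is even},\end{cases}
\end{equation}
and $\{u\}$ is the fractional part. The parameter enters through the set
\[
S_\alpha=\{\xi\in X: u(\xi)\le1/\alpha\}.
\]
Observe that
\begin{equation}\label{eq:digits}
a\le1/\alpha-1\ \Longrightarrow\ \xi\in S_\alpha,\qquad\quad a\ge1/\alpha+1\ \Longrightarrow\ \xi\notin S_\alpha .
\end{equation}

\subsection{From regular to odd expansions}

On pairs of irrational numbers define, for $k\in\Z$,
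\begin{gather*}
\Lambda_k(x,y)=\Big(x-k,\frac y{1+ky}\Big),\qquad \Theta_\pm(x,y)=\Big(\frac{\pm1}x-1,\frac1{1\pm y}\Big),\\
P(x,y)=\Big(\frac x{1-x},\,y+1\Big).
\end{gather*}
Each of these maps acts on $x$ and on $-1/y$ by one and the same element of $\mathrm{PGL}_2(\Z)$, and therefore preserves $\mu$. Substitution gives $\Lambda_k\Lambda_l=\Lambda_{k+l}$ and
\begin{equation}\label{eq:ident}
\Theta_-\Lambda_1=P,\qquad \Theta_-^2\Lambda_2=\Lambda_{-1}P,\qquad \Theta_+P=\Lambda_1\Theta_+ .
\end{equation}
For a pair $p$, let $\langle p\rangle$ be the unique point $\Lambda_{2k}p$ with first coordinate in $I_\alpha$. Then $\cT p=\langle\Theta_\varepsilon p\rangle$, where $\varepsilon$ is the sign of the first coordinate of $p$.

For $\xi=(p,s)\in X$ with $p=(t,y)$, put
\[
\Phi(\xi)=\langle\Lambda_sp\rangle .
\]
We have $\cG p=\Lambda_{a-1}\Theta_+p$ and $\cG^2p=\Lambda_{a_2(t)}P^ap$. It follows that
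\begin{equation}\label{eq:PhiF}
\Phi(\cF\xi)=\langle\Lambda_s\Theta_+p\rangle,\qquad \Phi(\cF^2\xi)=\langle\Lambda_{s+a}P^ap\rangle .
\end{equation}
The next lemma says that the odd expansion follows the regular one, except that it skips a step at points of $S$. Set
\[
R(\xi)=\begin{cases}\cF\xi,&\xi\notin S,\\ \cF^2\xi,&\xi\in S,\end{cases}
\qquad
r(\xi)=\begin{cases}1+s,&\xi\notin S,\\ s+\lceil\frac32(a-s)\rceil,&\xi\in S.\end{cases}
\]

\begin{lemma}\label{lem:tower}
We have $\cT^{r(\xi)}\Phi(\xi)=\Phi(R\xi)$ for all $\xi\in X$. The map $(\xi,i)\mapsto\cT^i\Phi(\xi)$ is injective on $\{(\xi,i):\xi\in X,\ 0\le i<r(\xi)\}$. Every point $(x',y')$ in its image satisfies $0<y'<2$ and $1+x'y'\ge\alpha/2$.
\end{lemma}

\begin{proof}
We use \eqref{eq:ident} and \eqref{eq:PhiF} throughout.

If $\xi\notin S$ and $s=0$, then $t<\alpha$. So $\Phi\xi=p$ and $\cT p=\langle\Theta_+p\rangle=\Phi\cF\xi$.

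If $\xi\notin S$ and $s=1$, then $0<t/(1-t)<\alpha$. So $\Phi\xi=\Lambda_1p$, $\cT\Lambda_1p=Pp$, and $\cT Pp=\langle\Lambda_1\Theta_+p\rangle=\Phi\cF\xi$.

Now let $\xi\in S$. Write $P^jp=(t_j,y_j)$, so that $1/t_j=1/t-j$ and $y_j=y+j$. For $0\le j<a$ we have $0<t_j<1$, and $t_j\ge\alpha$ as soon as $j\ge s$. Put $q_j=\langle\Lambda_{s+j}P^jp\rangle$. Then $q_0=\Phi\xi$ and $q_a=\Phi\cF^2\xi$. Let $j<a$.
\begin{itemize}
\item If $s+j$ is odd, then $q_j=\Lambda_1P^jp$ and $\cT q_j=\langle P^{j+1}p\rangle=q_{j+1}$.
\item If $s+j$ is even, then $j\ge s$, so $q_j=\Lambda_2P^jp$. The first coordinate of $\Theta_-q_j$ lies in $(-\frac12,0)$. Hence $\cT q_j=\Theta_-q_j$ and $\cT^2q_j=\langle\Lambda_{-1}P^{j+1}p\rangle=q_{j+1}$.
\end{itemize}
Adding up, we get from $q_0$ to $q_a$ in $r(\xi)$ steps.

The points $(x',y')=\cT^i\Phi\xi$ with $i<r(\xi)$ are thus of five types.
\[
\renewcommand{\arraystretch}{1.35}
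\begin{array}{l|l|l|l|l}
\text{point}&\text{parity}&x'\in&y'\in&1+x'y'\\ \hline
p&s=0&(0,\alpha)&(0,1)&\ge1\\
Pp&s=1&(0,\alpha)&(1,2)&\ge1\\
\Lambda_1P^jp&s+j\text{ odd}&(-1,0)&(0,1)&\frac{1+t_jy_j}{1+y_j}\\
\Lambda_2P^jp&s+j\text{ even}&(-2,-1)&(0,1)&\frac{1+t_jy_j}{1+2y_j}\\
\Theta_-\Lambda_2P^jp&s+j\text{ even}&(-\frac12,0)&(1,2)&\frac{1+t_jy_j}{(2-t_j)(1+y_j)}
\end{array}
\]
The five regions are disjoint, so a point determines its type. In the last three rows it then determines $P^jp$, and hence $j=\lfloor y_j\rfloor$. In all cases we recover $p$, $s$ and $i$.

In the last three rows $t_j\ge\alpha$, except possibly in the third row when $j=0$; in that case the last entry exceeds $\frac12$. This gives the lower bound.
\end{proof}

\section{The case $\alpha\in(0,1]$}\label{sec:natext}

We must now decide which points of $X$ are not skipped. Let
\[
\ell(\xi)=\min\{n\ge0:\cF^{-n-1}\xi\notin S_\alpha\}.
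\]
The first coordinate of $\cF^{-n}(t,y,s)$ has first partial quotient $a_n(y)$ for $n\ge1$. By \eqref{eq:digits}, $\ell$ is finite off an invariant null set, which we discard. Put
\[
V_\alpha=\{\xi:\ell(\xi)\text{ is even}\},\qquad K_\alpha=V_\alpha\cap S_\alpha .
\]
We have $\ell(\cF\xi)=\ell(\xi)+1$ on $S$ and $\ell(\cF\xi)=0$ off $S$. Therefore
\begin{equation}\label{eq:VK}
X\setminus V=\cF(K),
\end{equation}
and $R$ is the first return map of $\cF$ to $V$. By \eqref{eq:digits} we also have
\begin{equation}\label{eq:strip}
y<\alpha/3\ \Longrightarrow\ (t,y,s)\in V_\alpha .
\end{equation}

Our domain is the tower
\[
\Omega_\alpha=\{\cT^i\Phi(\xi):\xi\in V,\ 0\le i<r(\xi)\}.
\]
To write it out, define for $k=0,1$
\begin{align*}
A_k&=\{p:(p,k)\in V\setminus K\},\\
B_k&=\{P^jp:(p,s)\in K,\ 0\le j<a,\ s+j\equiv k\bmod2\}.
\end{align*}
The proof of Lemma~\ref{lem:tower} shows that
\begin{equation}\label{eq:Omega}
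\Omega_\alpha=A_0\cup\Lambda_1A_1\cup PA_1\cup\Lambda_1B_1\cup\Lambda_2B_0\cup\Theta_-\Lambda_2B_0 .
\end{equation}
Once $s$ and $a_1(y),\dots,a_{n+1}(y)$ are fixed, the condition $\ell=n$ describes an interval of values of $t$. So up to a null set $\Omega_\alpha$ is a countable union of rectangles. For example, if $\alpha=1$, then $V$ consists of the sheet $s=0$ and the part $y<g$ of the sheet $s=1$. In this case \eqref{eq:Omega} is the known domain $(-1,0)\times(0,g^2)\cup(0,1)\times(0,G)$.

Finally, define
\begin{equation}\label{eq:w}
w(u)=\max\Big\{0,\Big\lfloor\frac{u-g}2\Big\rfloor\Big\},\qquad W(\alpha)=\int_{K_\alpha}w(u(\xi))\,d\mu(\xi).
\end{equation}

\begin{theorem}\label{thm:main}
Let $0<\alpha\le1$.
\begin{enumerate}
\item[(i)] The map $T_\alpha$ has a unique absolutely continuous invariant probability measure $\nu_\alpha$. It is ergodic, and its density is bounded and bounded away from $0$.
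\item[(ii)] The map $\cT_\alpha$ on the set \eqref{eq:Omega}, with the measure $\mu/\mu(\Omega_\alpha)$, is the natural extension of $(T_\alpha,\nu_\alpha)$. It is isomorphic to a Bernoulli shift.
\item[(iii)] The measure of the domain and the entropy $h(\alpha)$ are given by
\[
\mu(\Omega_\alpha)=3\log G+3W(\alpha),\qquad h(\alpha)\,\mu(\Omega_\alpha)=\frac{\pi^2}3 .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:iso}
Let $\alpha\in(0,G]$. The natural extension of $T_\alpha$ is isomorphic to that of $T_1$ if and only if $\alpha\ge g^2$. We have
\[
h(\alpha)=\frac{\pi^2}{9\log G}\quad\text{for }g^2\le\alpha\le G,\qquad h(\alpha)<\frac{\pi^2}{9\log G}\quad\text{for }0<\alpha<g^2 .
\]
More generally, two parameters in $(0,G]$ have isomorphic natural extensions if and only if they have the same entropy.
\end{theorem}

The function $w$ comes from the following identity. Let $e$ be the indicator function of $\{u<g\}\subset X$, and put
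\[
c(\xi)=1+s-3e(\xi).
\]
This function does not depend on $\alpha$.

\begin{lemma}\label{lem:cost}
We have $\int_Xc\,d\mu=3\log G$. If $\xi\notin S$, then $r(\xi)=c(\xi)$. If $\xi\in S$ and $u(\xi)\notin g+2\Z$, then
\[
r(\xi)=c(\xi)+c(\cF\xi)+3w(u(\xi)).
\]
\end{lemma}

\begin{proof}
The condition $u<g$ means that $s=1$ and $t>g$. Hence $\int e\,d\mu=\log(2/G)$, and $\int c\,d\mu=3\log2-3\log(2/G)=3\log G$. Off $S$ we have $u>1$, so $c=1+s=r$.

Let $\xi\in S$ and $b=\lfloor u\rfloor=a-s$. The point $\cF\xi$ lies on sheet $1$ exactly when $b$ is even. For either parity of $b$ this gives
\[
r(\xi)-c(\xi)-c(\cF\xi)=3\big(\lceil b/2\rceil-1+e(\cF\xi)+e(\xi)\big).
\]
By \eqref{eq:H}, $e(\cF\xi)=1$ exactly when $b$ is even and $\{u\}>g$. Since $u\notin g+2\Z$, it follows that
\[
\lceil b/2\rceil-1+e(\cF\xi)=\lfloor(u-g)/2\rfloor .
\]
This number is $-1$ if $e(\xi)=1$, and is non-negative otherwise. Adding $e(\xi)$ gives $w(u)$.
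\end{proof}

For the Bernoulli property we use a theorem of Rychlik \cite{Ry}, in the following form. Let $U$ be a map of a bounded interval which is monotone and $C^1$ on each of countably many disjoint open intervals, whose union has full measure. Suppose that the function equal to $1/|U'|$ on these intervals and to $0$ elsewhere has bounded variation and supremum less than $1$. Then every eigenfunction of the Perron--Frobenius operator $\mathcal L$ of $U$ on $L^1$ with eigenvalue of modulus $1$ has bounded variation. If $1$ is the only such eigenvalue and is simple, then the natural extension of $U$ with its invariant density is Bernoulli.

We also use two theorems of Ornstein \cite{O}: a root of a Bernoulli shift is Bernoulli, and Bernoulli shifts of equal entropy are isomorphic.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The invariant measure.} By Lemma~\ref{lem:tower}, the map $(\xi,i)\mapsto\cT^i\Phi\xi$ identifies the tower of height $r$ over $(V,\mu,R)$ with $(\Omega,\mu,\cT)$. It preserves measure, because it is injective and is piecewise a composition of maps preserving $\mu$. So $\cT$ is an invertible measure preserving map of $\Omega$. By Lemma~\ref{lem:cost} and \eqref{eq:VK},
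\[
\mu(\Omega)=\int_Vr\,d\mu=\int_Vc\,d\mu+\int_{\cF K}c\,d\mu+3W(\alpha)=3\log G+3W(\alpha).
\]
This is finite, as $w\circ u$ is bounded on $S$.

Let $\nu$ be the projection of $\mu/\mu(\Omega)$ to the first coordinate. It is $T$-invariant, and its density $\rho$ is bounded by Lemma~\ref{lem:tower}. By \eqref{eq:strip}, the set $\Phi(V)$ contains almost all of $I_\alpha\times(0,\alpha/5)$. So $\rho$ is bounded away from $0$.

\emph{The natural extension.} We must show that a point of $\Omega$ is determined by the first coordinates of its backward orbit. The function $\omega(x,y)=y/(1+xy)$ is bounded on $\Omega$ by Lemma~\ref{lem:tower}, and it is injective in $y$. (This coordinate is also used in \cite{AS}.) It satisfies
\[
\omega(\cT(x,y))=\varepsilon(x)\big(x-x^2\omega(x,y)\big).
\]
Suppose that the backward orbits of two points have the same first coordinates $x_0,x_{-1},x_{-2},\dots$. Then for every $n$ their values of $\omega$ differ by at most $(\sup\omega)\prod_{i=1}^nx_{-i}^2$. This tends to $0$ by Lemma~\ref{lem:exp}, so the two points coincide.

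\emph{Ergodic properties.} By Lemma~\ref{lem:exp} there is an $m$ for which $U=T^m$ satisfies $\sup1/|U'|<1$. On each branch of $U$, the function $1/|U'|$ is the square of a non-vanishing affine function, and so it is monotone. Its total variation, in Rychlik's sense, is therefore at most
\[
2\sum_{C\text{ branch of }U}\sup_C\frac1{|U'|}\le2\Big(\sum_{C\text{ branch of }T}\sup_{x\in C}x^2\Big)^m<\infty .
\]
Thus Rychlik's theorem applies to $U$.

Let $\mathcal Lf=\lambda f$ with $|\lambda|=1$ and $f\ne0$. Both $f$ and $\rho$ have bounded variation, so $\varphi=f/\rho$ is bounded and has a right limit $\varphi(0+)$. The operator $\varphi\mapsto\mathcal L(\varphi\rho)/\rho$ is the adjoint of the isometry $\varphi\mapsto\varphi\circ U$ of $L^2(\nu)$. Hence $\varphi=\lambda\,\varphi\circ U$ almost everywhere.

For every large odd $d$, the map $x\mapsto1/(d+x)$ is an inverse branch of $T$ defined on all of $I_\alpha$. Its $m$-th iterate $b_d$ is an inverse branch of $U$, and $b_d(x)\to0+$ as $d\to\infty$. For almost every $x$ we get
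\[
\lambda\varphi(x)=\varphi(b_d(x))\longrightarrow\varphi(0+).
\]
So $\varphi$ is constant and $\lambda=1$. This proves that $\nu$ is unique and ergodic, and that $\cT^m$ is Bernoulli. By Ornstein's theorem on roots, $\cT$ is Bernoulli.

\emph{The entropy.} Up to the isomorphism $\Phi$, the system $(V,R)$ is induced both from $(\Omega,\cT)$ and from $(X,\cF)$. Abramov's formula gives
\[
h(\cT)\mu(\Omega)=h(R)\mu(V)=h(\cF)\mu(X)=\frac{\pi^2}{6\log2}\cdot2\log2=\frac{\pi^2}3 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
We have $w(u)>0$ if and only if $u\ge2+g=1/g^2$. For $g^2\le\alpha\le1$ it follows that $w\circ u=0$ almost everywhere on $S_\alpha$, so $W(\alpha)=0$.

For $\alpha<g^2$, by \eqref{eq:strip} the set $K_\alpha$ contains $\{s=0,\ \alpha<t<g^2,\ y<\alpha/3\}$. On this set $w\circ u\ge1$, so $W(\alpha)>0$.

Together with Theorems~\ref{thm:known} and~\ref{thm:main}, this proves the assertions about $h$, and shows that the natural extension is Bernoulli for every $\alpha\in(0,G]$. Ornstein's isomorphism theorem gives the rest.
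\end{proof}

\begin{remark}
For $\alpha,\beta\in[g^2,1]$ the isomorphism can be written down. The set $Z=\cF(X\setminus S_{g^2})$ is contained in both $V_\alpha$ and $V_\beta$. By Lemma~\ref{lem:cost}, the return time of $\Phi_\alpha\xi$ to $\Phi_\alpha Z$ under $\cT_\alpha$ is the sum of $c$ along the $\cF$-orbit of $\xi\in Z$ before its return to $Z$. This does not depend on $\alpha$. Hence $\cT_\alpha^i\Phi_\alpha\xi\mapsto\cT_\beta^i\Phi_\beta\xi$, for $\xi\in Z$ and $i$ less than the return time, is an isomorphism.
\end{remark}

\section{Entropy}\label{sec:ent}

For Nakada's family, the link between matching and monotonicity of the entropy was found by Nakada and Natsui \cite{NN}. Carminati and Tiozzo \cite{CT} proved that almost every parameter matches. The exceptional set there is $\{\alpha:\tau^j\alpha\ge\alpha\text{ for all }j\}$; see \cite{BCIT}. The entropy of that family tends to $0$ with $\alpha$ \cite{LM}, and is continuous \cite{KSS} and locally H\"older continuous \cite{T}. These results are the models for this section.

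As in \cite{HKLM}, a parameter $\alpha$ \emph{matches}, with exponents $(N,M)$, if
\[
T_\alpha^N(\alpha)=T_\alpha^M(\alpha-2).
\]
For $x\in\I$ let $u_j(x)=H^j(1/x)$. In terms of the RCF expansion of $x$,
\[
u_j(x)=[a_{j+1};a_{j+2},\dots]-s_j,
\]
where $s_j\in\{0,1\}$ is the parity of the number of even digits among $a_1,\dots,a_j$. Define
\[
n_\alpha(x)=\min\{n\ge1:u_n(x)>1/\alpha\},\qquad
\psi_\alpha(x)=\sum_{j=0}^{n_\alpha(x)-1}(-1)^jw(u_j(x)),
\]
the latter when $n_\alpha(x)<\infty$. Put
\[
\cE=\{\alpha\in\I:u_j(\alpha)\le1/\alpha\text{ for all }j\ge1\}.
\]
We call the components of $(0,1)\setminus\cE$ \emph{matching intervals}. The first theorem contains the conjecture of \cite{HKLM}.

\begin{theorem}\label{thm:match}
\begin{enumerate}
\item[(i)] The set $\cE$ is closed in $(0,1)$, and has Lebesgue measure $0$ and Hausdorff dimension $1$. For every $\delta>0$, the set $\cE\cap[\delta,1)$ has dimension less than $1$.
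\item[(ii)] Every $\alpha\in(0,1)\setminus\cE$ matches. If $\alpha\in\cE$ matches, then $\alpha$ is a quadratic irrational.
\item[(iii)] On each matching interval $J$, the integer $\psi_\alpha(\alpha)$ has the same value $\iota(J)$ for all irrational $\alpha$. These $\alpha$ match with exponents satisfying $M-N=3\iota(J)$.
\end{enumerate}
\end{theorem}

We call $\iota(J)$ the \emph{index} of $J$.

\begin{theorem}\label{thm:ent}
\begin{enumerate}
\item[(i)] For every $\delta>0$, the function $h$ is absolutely continuous on $[\delta,G]$ and satisfies there
\[
|h(\alpha)-h(\beta)|\le C_\delta\,|\alpha-\beta|\log\frac2{|\alpha-\beta|}.
\]
For $\delta\le\frac16$, the logarithm cannot be replaced by a function of smaller order.
\item[(ii)] On a matching interval $J$, the entropy is strictly increasing if $\iota(J)>0$, constant if $\iota(J)=0$, and strictly decreasing if $\iota(J)<0$.
\item[(iii)] For every $\delta>0$, both $(0,\delta)$ and $(g^2-\delta,g^2)$ meet matching intervals of every integer index.
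\item[(iv)] As $\alpha\to0$,
\[
h(\alpha)=\frac{2\pi^2}{9\big(\log(1/\alpha)-1+O(\alpha\log^2\alpha)\big)}.
\]
\end{enumerate}
\end{theorem}

\subsection{Matching intervals}

The map $H$ sends every positive element of $g+2\Z$ to the fixed point $g<1$. Consequently,
\begin{equation}\label{eq:avoid}
\alpha\in\I\setminus\cE,\quad 0\le j<n_\alpha(\alpha)\quad\Longrightarrow\quad u_j(\alpha)\notin g+2\Z .
\end{equation}

\begin{lemma}\label{lem:local}
Every $\alpha_0\in(0,1)\setminus\cE$ has a neighborhood $O$ such that $n_\alpha(x)$ is finite and $\psi_\alpha(x)$ takes a single value for all $\alpha\in O$ and $x\in O\cap\I$.
\end{lemma}

\begin{proof}
Follow the orbit $v_j=H^j(1/\alpha_0)$ up to the first index $n\ge0$ for which $v_n>v_0$ or $v_n$ is an integer. For irrational $\alpha_0$ this index exists because $\alpha_0\notin\cE$. For rational $\alpha_0$ it exists because the denominators of the $v_j$ decrease strictly.

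We have $v_j\ne v_0$ for $1\le j\le n$. In the rational case this follows from the denominators. In the irrational case, equality would make the orbit periodic with maximum $v_0$, so that $\alpha_0\in\cE$. Moreover, $w$ is constant near $v_j$ for $j<n$, by \eqref{eq:avoid} or by rationality.

For $j\le n$, the number $u_j(x)$ tends to $v_j$ as $x\to\alpha_0$. So for $\alpha$ and $x$ near $\alpha_0$ we have $n_\alpha(x)\ge n$, and the first $n$ terms of $\psi_\alpha(x)$ are constant. If $v_n>v_0$, then $n_\alpha(x)=n$ and we are done.

Otherwise $v_n$ is a positive integer $k$, and either $n=0$ or $k<v_0$. Then $n_\alpha(x)>n$, and the next term is $(-1)^nw(k)$. If $u_n(x)$ is slightly larger than $k$, then $u_{n+1}(x)$ is large and the sum stops. If it is slightly smaller, then $u_{n+1}(x)$ is slightly larger than $0$ or $1$. It contributes $0$, and $u_{n+2}(x)$ is large. The two sums agree.
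\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:match}]
Lemma~\ref{lem:local} shows that $\cE$ is closed in $(0,1)$ and that $\iota(J)$ is well defined. Let $E_k$ be the set of numbers in $\I$ with all partial quotients at most $k$. By Jarn\'{\i}k \cite{J}, $\dim_HE_k<1$ and $\dim_HE_k\to1$ as $k\to\infty$. From the formula for $u_j$ we get
\[
\cE\cap[\delta,1)\subset E_{\lceil1/\delta\rceil+1},\qquad \Big\{\frac1{k+1+x}:x\in E_k\Big\}\subset\cE .
\]
This proves (i).

Rational parameters match by Lemma~\ref{lem:exp}. Let $\alpha\in\I$, choose any $y\in\I$, and put $\xi_j=\cF^j(\alpha,y,0)$. Then $\xi_0\in S_\alpha$ and $u(\xi_j)=u_j(\alpha)$. The first coordinate of $\Phi\xi_0$ is $\alpha-2$, and by \eqref{eq:PhiF} that of $\Phi\xi_1$ is $T_\alpha(\alpha)$.

Suppose that $n=n_\alpha(\alpha)$ is finite. Up to index $n$, the $R$-orbit of $\xi_0$ visits the $\xi_j$ with even $j$, and that of $\xi_1$ visits those with odd $j$. They meet at $R\xi_{n-1}=\xi_{n+1}=R\xi_n$. By Lemma~\ref{lem:tower}, $\alpha$ matches with
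\[
M=\sum_{j\le n,\ j\text{ even}}r(\xi_j),\qquad N=1+\sum_{j\le n,\ j\text{ odd}}r(\xi_j).
\]
By \eqref{eq:avoid} we may apply Lemma~\ref{lem:cost} to every term. In the difference the values of $c$ telescope, and
\[
M-N=-1+c(\xi_0)+3\psi_\alpha(\alpha)=3\psi_\alpha(\alpha).
\]
This proves (iii) and the first half of (ii).

Finally, suppose that $\alpha\in\cE$ is not quadratic and matches with exponents $(N,M)$, where we may take $N\ge1$. The points $\cT^{N-1}\Phi\xi_1$ and $\cT^M\Phi\xi_0$ arise from $(\alpha,y)$ through two elements of $\mathrm{PGL}_2(\Z)$ which agree at $\alpha$. As $\alpha$ is not quadratic, these elements are equal, and so are the two points.

All $\xi_j$ lie in $S_\alpha$. So the first point has the form $\cT^i\Phi\xi_j$ with $j$ odd and $0\le i<r(\xi_j)$, and the second has this form with an even index $j'$. The injectivity in Lemma~\ref{lem:tower} gives $\xi_j=\xi_{j'}$. Then $\tau^j\alpha=\tau^{j'}\alpha$ with $j\neq j'$, so $\alpha$ is quadratic, a contradiction.
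\end{proof}

\subsection{Variation of the entropy}

The next formula compares any two parameters, whether or not they lie in the same matching interval.

\begin{lemma}\label{lem:var}
For $0<\beta<\alpha\le1$ we have
\[
W(\beta)-W(\alpha)=\int_\beta^\alpha\psi_\alpha(x)\,\kappa_\beta(x)\,dx,
\]
where $\kappa_\beta$ is a measurable function with $\beta/12\le\kappa_\beta\le2$.
\end{lemma}

\begin{proof}
Let $f=\one_{K_\beta}-\one_{K_\alpha}$ and $D=V_\beta\cap(S_\beta\setminus S_\alpha)$. By \eqref{eq:VK} we have $\one_{V_\beta}-\one_{V_\alpha}=-f\circ\cF^{-1}$. Since $S_\alpha\subset S_\beta$, this gives
\[
f=\one_D-\one_{S_\alpha}\cdot(f\circ\cF^{-1}).
\]
Almost every backward orbit leaves $S_\alpha$, so iteration yields
\[
f=\sum_{j\ge0}(-1)^j\one_{D_j},\qquad D_j=\cF^j\{\xi\in D:\cF\xi,\dots,\cF^j\xi\in S_\alpha\}.
\]
The sets $D_j$ are disjoint, because $D\cap S_\alpha=\emptyset$. They lie in $S_\beta$, where $w\circ u$ is bounded. We may therefore integrate term by term, and find
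\[
W(\beta)-W(\alpha)=\int_Xf\cdot(w\circ u)\,d\mu=\int_D\psi_\alpha(1/u(\xi))\,d\mu(\xi).
\]
Substitute $x=1/u\in[\beta,\alpha)$. This means $t=x$ on sheet $0$ and $t=x/(1+x)$ on sheet $1$. We obtain the formula with
\[
\kappa_\beta(x)=\int_0^1\frac{\one_{V_\beta}(x,y,0)}{(1+xy)^2}\,dy+\int_0^1\frac{\one_{V_\beta}(\frac x{1+x},y,1)}{(1+x+xy)^2}\,dy .
\]
The upper bound is clear, and the lower bound follows from \eqref{eq:strip}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ent}]
On $[1,G]$ the entropy is constant. On $(0,1]$ it equals $\pi^2/(9(\log G+W))$, and $W$ is non-negative and bounded on each $[\delta,1]$. So in (i) and (ii) it suffices to study $W$.

(i) Let $n^*(x)$ be the least $n\ge1$ with $a_{n+1}(x)\ge1/\delta+1$. For $\alpha,x\ge\delta$ we have $n_\alpha(x)\le n^*(x)$, and hence $|\psi_\alpha(x)|\le n^*(x)/\delta$. By (D) there is a $\sigma=\sigma(\delta)<1$ such that $\{n^*>n\}$ has Lebesgue measure at most $\sigma^n$. In particular $n^*$ is integrable. For $\delta\le\beta<\alpha\le1$, Lemma~\ref{lem:var} gives
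\[
|W(\beta)-W(\alpha)|\le\frac2\delta\int_\beta^\alpha n^*(x)\,dx\le\frac2\delta\sum_{n\ge0}\min(\alpha-\beta,\sigma^n).
\]
The first inequality gives absolute continuity, and the second gives the modulus.

For optimality take $\delta=\frac16$. Let $[\beta_k,\alpha_k]\subset[\frac16,\frac15]$ be the closure of the set of numbers whose RCF expansion starts with $5$, followed by $k$ copies of the word $3,1$. For irrational $x$ in this interval, the first $2k+1$ terms of $\psi_{\alpha_k}(x)$ add up to $2-k$. There are at most $n^*(\tau^{2k+1}x)$ further terms, each of modulus at most $2$. By Lemma~\ref{lem:var} and (D), for $k\ge2$,
\[
W(\beta_k)-W(\alpha_k)\le\Big(-\frac{k-2}{72}+8\int_0^1n^*(x)\,dx\Big)(\alpha_k-\beta_k).
\]
Since $\log(1/(\alpha_k-\beta_k))=O(k)$, the modulus is attained up to a constant factor.

(ii) Let $\beta<\alpha$ both be close to a given point of $J$. By Lemmas~\ref{lem:local} and~\ref{lem:var}, $W(\beta)-W(\alpha)$ is $\iota(J)$ times a positive number.

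(iii) First take
\[
\alpha=[0;2k+3,b_1,\dots,b_m,2k+4,\dots]\in\I,\qquad k\ge1,\quad b_i\in\{1,3\}.
\]
Then $n_\alpha(\alpha)=m+1$ and $\psi_\alpha(\alpha)=k+1+\sum_{i:\,b_i=3}(-1)^i$. For each $k$ this takes every integer value, and $\alpha\to0$ as $k\to\infty$.

Next, for odd $L$ let $Q_L$ be the word $2,1,\dots,1,2$ with $L$ ones. Take
\[
\alpha=[0;Q_L,Y_1,\dots,Y_m,5,\dots]\in\I,
\]
where each $Y_i$ is either $Q_{L+2}$ or the single digit $1$. All blocks have odd length and start with $s_j=0$. Comparing RCF expansions with $1/g^2=[2;1,1,\dots]$, we see that at the start of a block $Q_{L+2}$
\[
1/g^2<u_j(\alpha)<u_0(\alpha)<3 .
\]
At all other positions $j\ge1$ before the digit $5$ we have $u_j(\alpha)<2$, and at that digit $u_j(\alpha)>5$. Therefore
\[
\psi_\alpha(\alpha)=1+\sum_{i:\,Y_i=Q_{L+2}}(-1)^i .
\]
Again every integer occurs, and $\alpha$ tends to $g^2$ from below as $L\to\infty$.

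(iv) We estimate $\mu(\Omega_\alpha)=\int_Vr\,d\mu$. Let $k=\lfloor1/\alpha\rfloor-1$. Let $\ell^*(y)$ be the least $n\ge0$ with $a_{n+1}(y)>k$, and put $\chi(y)=(-1)^{\ell^*(y)}$. By \eqref{eq:digits}, we have $\ell(t,y,s)=\ell^*(y)$ unless the first partial quotient of $y$ exceeding $k$ is $k+1$ or $k+2$. By (D), these exceptional $y$ form a set of measure $O(\alpha)$.

The number $r(t,y,0)+r(t,y,1)$ does not depend on $y$. It equals $3a$ if $a\le k$, it is $O(1/\alpha)$ if $a\in\{k+1,k+2\}$, and it equals $3$ otherwise. It follows that
\[
\mu(\Omega_\alpha)=\frac32\int_0^1F(y)\big(1+\chi(y)\big)\,dy+O\Big(\alpha\log\frac1\alpha\Big),
\]
where
\[
F(y)=\int_{1/(k+1)}^1\frac{a_1(t)}{(1+ty)^2}\,dt .
\]
Here $\|F\|_\infty=O(\log k)$ and $\|F'\|_\infty\le2$. Summation by parts gives
\begin{align*}
\int_0^1F\,dy=\sum_{a=1}^ka\log\frac{(a+1)^2}{a(a+2)}&=\log(k+1)-k\log\frac{k+2}{k+1}\\
&=\log\frac1\alpha-1+O(\alpha).
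\end{align*}

It remains to bound $\int F\chi\,dy$. Let $\gamma$ be the Gauss measure. The Gauss--Kuzmin--L\'evy theorem \cite[Chapter~2]{IK} provides absolute constants $C$ and $\sigma_0<1$ such that
\[
\Big|\int F\cdot(\chi\circ\tau^j)\,dy-\int F\,dy\int\chi\,d\gamma\Big|\le C\sigma_0^j\big(\|F\|_\infty+\|F'\|_\infty\big).
\]
We have $\chi\circ\tau=-\chi$ off the set $\{a_1>k\}$, which has measure $O(\alpha)$. By the invariance of $\gamma$, it follows that $\int\chi\,d\gamma=O(\alpha)$, and that $\chi=(-1)^j\chi\circ\tau^j$ off a set of measure $O(j\alpha)$. Choosing $j$ of order $\log(1/\alpha)$ with $\sigma_0^j\le\alpha$, we obtain $\int F\chi\,dy=O(\alpha\log^2\alpha)$. Thus
\[
\mu(\Omega_\alpha)=\tfrac32\big(\log(1/\alpha)-1\big)+O(\alpha\log^2\alpha),
\]
and Theorem~\ref{thm:main}(iii) completes the proof.
\end{proof}

The set $\cE$ also explains the thresholds in earlier work. The numbers $G$ and $\frac12(1+\sqrt{13})$ are fixed points of $H$. Every other irrational $u$ between $1$ and $\frac12(1+\sqrt{13})$ satisfies $H(u)>u$ or $H^2(u)>u$. So the two largest points of $\cE$ are $g$ and $\frac16(\sqrt{13}-1)$, the parameters at which the constructions of \cite{BM} and \cite{HKLM} stop.

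Since $\cE$ is a null set and $h$ is locally absolutely continuous, $h$ is constant on an open subinterval of $(0,1)$ if and only if every matching interval meeting it has index $0$. Below $g^2$ we have not listed the maximal intervals of this kind, and we know no simpler expression for $W$ than \eqref{eq:w}.

\begin{thebibliography}{HKLM}

\bibitem[AS]{AS} Arnoux, P., and Schmidt, T.~A. -- Natural extensions and Gauss measures for piecewise homographic continued fractions. arXiv:1709.05580.

\bibitem[BM]{BM} Boca, F.~P., and Merriman, C. -- $\alpha$-expansions with odd partial quotients. J. Number Theory 199 (2019), 322--341.

\bibitem[BCIT]{BCIT} Bonanno, C.; Carminati, C.; Isola, S., and Tiozzo, G. -- Dynamics of continued fractions and kneading sequences of unimodal maps. Discrete Contin. Dyn. Syst. 33 (2013), 1313--1332.

\bibitem[CT]{CT} Carminati, C., and Tiozzo, G. -- A canonical thickening of $\mathbb Q$ and the entropy of $\alpha$-continued fraction transformations. Ergodic Theory Dynam. Systems 32 (2012), 1249--1269.

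\bibitem[DKS]{DKS} Dajani, K.; Kraaikamp, C., and Sanderson, S. -- Inducing contractions of the mother of all continued fractions. arXiv:2504.02350.

\bibitem[HKLM]{HKLM} Hartono, Y.; Kraaikamp, C.; Langeveld, N., and Merriman, C. -- Natural extensions and entropy of $\alpha$-continued fraction expansions with odd partial quotients. arXiv:2106.08789 (June 2021); revised version in Discrete Contin. Dyn. Syst. 43 (2023).

\bibitem[IK]{IK} Iosifescu, M., and Kraaikamp, C. -- Metrical Theory of Continued Fractions. Kluwer, Dordrecht, 2002.

\bibitem[JL]{JL} Jager, H., and Liardet, P. -- Distributions arithm\'etiques des d\'enominateurs de convergents de fractions continues. Indag. Math. 50 (1988), 181--197.

\bibitem[J]{J} Jarn\'{\i}k, V. -- Zur metrischen Theorie der diophantischen Approximationen. Prace Mat.-Fiz. 36 (1928/29), 91--106.

\bibitem[K]{K} Kraaikamp, C. -- A new class of continued fraction expansions. Acta Arith. 57 (1991), 1--39.

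\bibitem[KSS]{KSS} Kraaikamp, C.; Schmidt, T.~A., and Steiner, W. -- Natural extensions and entropy of $\alpha$-continued fractions. Nonlinearity 25 (2012), 2207--2243.

\bibitem[LM]{LM} Luzzi, L., and Marmi, S. -- On the entropy of Japanese continued fractions. Discrete Contin. Dyn. Syst. 20 (2008), 673--711.

\bibitem[N1]{N1} Nakada, H. -- Metrical theory for a class of continued fraction transformations and their natural extensions. Tokyo J. Math. 4 (1981), 399--426.

\bibitem[N2]{N2} Nakada, H. -- An entropy problem of the $\alpha$-continued fraction maps. Osaka J. Math. 59 (2022), 453--464.

\bibitem[NN]{NN} Nakada, H., and Natsui, R. -- The non-monotonicity of the entropy of $\alpha$-continued fraction transformations. Nonlinearity 21 (2008), 1207--1225.

\bibitem[O]{O} Ornstein, D.~S. -- Ergodic Theory, Randomness, and Dynamical Systems. Yale University Press, New Haven, 1974.

\bibitem[Rie]{Rie} Rieger, G.~J. -- On the metrical theory of continued fractions with odd partial quotients. Colloq. Math. Soc. J\'anos Bolyai 34, North-Holland, Amsterdam, 1984, 1371--1418.

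\bibitem[Ry]{Ry} Rychlik, M. -- Bounded variation and invariant measures. Studia Math. 76 (1983), 69--80.

\bibitem[S]{S} Schweiger, F. -- Continued fractions with odd and even partial quotients. Arbeitsber. Math. Inst. Univ. Salzburg 4 (1982), 59--70.

\bibitem[T]{T} Tiozzo, G. -- The entropy of $\alpha$-continued fractions: analytical results. arXiv:0912.2379.

\end{thebibliography}
\end{document}
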